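\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{uTheorem}{Theorem}
\newtheorem*{StatementI}{Statement $\mathbf I(n)$}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand\BQ{\mathbb Q}
\newcommand\BZ{\mathbb Z}
\newcommand\BF{\mathbb F}
\newcommand\RP{\mathbb{RP}}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title{Vanishing theorems for the $\ell^2$--homology of right-angled\\
Coxeter groups based on rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a flag complex which is a generalized homology $(n-1)$--sphere over
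$\BQ$, and let $\Sigma_S$ be its Davis complex. Davis and Okun proved Singer's
Conjecture for $\Sigma_S$ when $n\le4$. Choi proved it for all $n$ when $S$ is a
generalized homology sphere over $\BF_2$. We show that the mod $2$ homology of $S$
itself plays no role. Above the middle dimension, $\Sigma_S$ has the same
$\ell^2$--Betti numbers as $\Sigma_T$, where $T$ is spanned by the vertices whose
links are not spheres over $\BF_2$. Consequently, Singer's Conjecture holds in all
dimensions whenever the rational homology sphere $S$ is a manifold or a barycentric
subdivision. We also compute the $\ell^2$--Betti numbers of every Coxeter group
whose nerve is a closed orientable manifold.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\begin{StatementI}
If a flag complex $S$ is a generalized homology $(n-1)$--sphere over $\BQ$, then
$$\beta_i(S)=0\quad\text{for all } i\neq \frac n2 .$$
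\end{StatementI}

Here $\beta_i(S)$ is the $i^{\text{th}}$ $\ell^2$--Betti number of the right-angled
Coxeter group $W_S$, acting on its Davis complex $\Sigma_S$. A finite
$d$--dimensional simplicial complex is a \emph{homology manifold} over a field $R$
if the link of each $e$--simplex, $e\geq 0$, has the $R$--homology of a
$(d-e-1)$--sphere. It is a \emph{generalized homology sphere} over $R$ (an
$R$--$GHS^d$) if it also has the $R$--homology of a $d$--sphere.

Statement $\mathbf I(n)$ is the version of Singer's Conjecture studied by Davis and
Okun in \cite{DO}. They also considered a stronger statement, $\mathbf V(n)$: for
each full subcomplex $A$ of $S$ and each $i>\frac n2$, one has $\beta_i(A)=0$ if $n$
is odd, and $\beta_i(S,A)=0$ if $n$ is even. They proved that $\mathbf V(n)$ holds
for $n\le 4$ \cite[Theorem 11.1.1]{DO}.

The first results in higher dimensions concerned barycentric subdivisions. Davis and
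Okun \cite{DO2} treated those of the $5$-- and $7$--spheres. Avramidi, Okun and
Schreve \cite{AOS2} treated those of all odd-dimensional spheres and of the boundary
of a simplex. Recently, Choi \cite{C} proved Singer's Conjecture for every finite
aspherical Poincar\'e complex over $\BF_2$ whose fundamental group virtually embeds
in a right-angled Artin group. This gives $\mathbf I(n)$, for all $n$, when $S$ is
an $\BF_2$--$GHS$.

Choi shows that the mod $2$ analogs of the $\ell^2$--Betti numbers vanish, and these
are upper bounds for the ordinary ones. For a rational homology sphere with
$2$--torsion the mod $2$ numbers need not vanish, even when $S$ is a manifold
(Example~\ref{spun}). Nor can $2$ be replaced by a prime which is absent from the
homology of $S$, since the mod $p$ Singer Conjecture is false for every odd $p$
\cite{AOS1}.

Call a vertex $v$ of $S$ \emph{singular} if its link $S_v$ is not an $\BF_2$--$GHS$.
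Our main result is the following (Theorem~\ref{main}).

\begin{uTheorem}
Let $S$ be a flag $\BQ$--$GHS^{n-1}$ and let $T$ be the full subcomplex spanned by
its singular vertices. Then for every full subcomplex $A$ of $S$,
$$\beta_i(A)=\beta_i(A\cap T)\quad\text{for all } i>\frac n2 .$$
In particular, $\beta_i(S)=\beta_{n-i}(S)=\beta_i(T)$ for all $i>\frac n2$.
\end{uTheorem}

A manifold has no singular vertices, so we get the next result
(Theorem~\ref{manifold}). Every $\BQ$--$GHS$ of dimension $\le3$ is a manifold, so
its cases $n\le4$ are exactly the theorem of Davis and Okun.

\begin{uTheorem}
For every $n$, statements $\mathbf I(n)$ and $\mathbf V(n)$ hold for all flag
triangulations of closed $(n-1)$--manifolds with the rational homology of a sphere.
\end{uTheorem}

For $n$ even, these two theorems can also be deduced from \cite{C} by the induction
in \cite[Section 9]{DO}. The substance is in the case where $n$ is odd. We also
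obtain a class of examples with no restriction on the singularities
(Theorem~\ref{bary}).

\begin{uTheorem}
For every $n$, statement $\mathbf I(n)$ holds whenever $S$ is the barycentric
subdivision of a regular cell complex.
\end{uTheorem}

The argument is not special to Coxeter groups. It gives Singer's Conjecture for
aspherical rational homology manifolds with isolated mod $2$ singularities, provided
the fundamental group virtually embeds in a right-angled Artin group
(Corollary~\ref{general}). It also applies when the nerve is not a rational homology
sphere (Theorem~\ref{formula}).

\begin{uTheorem}
Suppose the nerve $L$ of a Coxeter group $W$ is a closed orientable
$(n-1)$--manifold, $n\ge2$. Then
$$b^{(2)}_i(W)=\begin{cases}
\widetilde b_{i-1}(L;\BQ)&\text{if } i<\frac n2,\\[2pt]
\frac12\, b_{i-1}(L;\BQ)&\text{if } i=\frac{n+1}2,\\[2pt]
0&\text{if } i>\frac{n+1}2 .
\end{cases}$$
\end{uTheorem}

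For $n$ even the remaining number is determined by the Euler characteristic. For
right-angled groups and $n=3$ this is the formula of \cite[Conjecture 11.5.1]{DO}.

The proofs rest on Choi's theorem that a group $G$ of the above type has no higher
homology with coefficients in the tensor square of its Hughes-free division ring. We
use this theorem in two characteristics. Over $\BQ$, on the whole space, it shows
that a cohomology class below the middle dimension has cup square zero. Over
$\BF_2$, on the complement of the singularities, it shows that a nonzero class has
nonzero cup square. A $2$--adic ring of series connects the two statements. The mod
$2$ step is a small refinement of \cite[Proposition 4.4]{C}. The idea of proving
that squares are nonzero in characteristic $2$ is due, for face rings, to Papadakis
and Petrotou \cite{PP}. Karu and Xiao \cite{KX} transferred their theorem to
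characteristic $0$.

We do not prove $\mathbf I(n)$ for all rational homology spheres in any dimension
$n\geq5$. What is left over is described in \ref{remains}.

\section{Coefficients}

In Sections 1, 2 and 3, $\Gamma$ is a subgroup of a finitely generated right-angled
Artin group. It is residually torsion-free nilpotent \cite{DK}, so it admits a
bi-invariant total order. We fix one. Tensor products are over $\BZ$ and carry the
diagonal action.

\subsection{Three rings of series}\label{rings}
For a commutative ring $R$, let $R((\Gamma))$ be the Malcev--Neumann ring of
functions $\Gamma\to R$ with well-ordered support. It is a division ring when $R$ is
a field. Set
$$V=\BF_2((\Gamma)),\qquad \cO=\varprojlim_N\,(\BZ/2^N)((\Gamma)),\qquad
K=\cO[\tfrac12].$$
An element of $\cO$ is a function from $\Gamma$ to the $2$--adic integers whose
reduction modulo each $2^N$ has well-ordered support. Thus $\cO$ is torsion-free and
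$2$--adically complete, and $\cO/2\cO=V$.

An element outside $2\cO$ is invertible modulo $2$, hence invertible by the
geometric series. So every nonzero element of $\cO$ is a unit times a power of $2$.
It follows that $K$ is a division ring containing $\BQ\Gamma$ and that $\cO$ is
Noetherian. By row and column reduction, every finitely generated $\cO$--module is a
direct sum of modules of the form $\cO$ and $\cO/2^a\cO$.

The group $\Gamma$ acts on each of the three rings by left multiplication. So each
defines a local coefficient system on any complex equipped with a principal
$\Gamma$--covering. The homology and cohomology groups are right modules over the
ring.

\subsection{$\ell^2$--Betti numbers}\label{betti}
Let $G$ be a subgroup of $\Gamma$ and $R$ a field. A division ring generated by $RG$
is \emph{Hughes-free} if the following holds: whenever $H\le G$ is finitely
generated and $H/N$ is an infinite cyclic quotient generated by $tN$, the powers of
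$t$ are linearly independent over the division ring generated by $RN$. By \cite{H},
such a division ring is unique. We denote it by $\cD_{RG}$.

The series supported on a subgroup form a division subring of $V$, and likewise of
$K$. Since distinct cosets are disjoint, the division subring of $V$ generated by
$\BF_2G$ is $\cD_{\BF_2G}$, and the division subring of $K$ generated by $\BQ G$ is
$\cD_{\BQ G}$.

The rank over $\cD_{\BQ\Gamma}$ of a matrix with entries in $\BQ\Gamma$ is its von
Neumann rank (\cite{JL}; see also \cite[Section 2.1]{AOS2}). Hence, for a pair
$(Y,Y')$ of finite complexes with a principal $\Gamma$--covering
$(\widetilde Y,\widetilde Y')$,
$$\dim_KH_i(Y,Y';K)=\dim_KH^i(Y,Y';K)=b_i^{(2)}(\widetilde Y,\widetilde Y';\Gamma).$$

\subsection{Tensor squares}
The next result is \cite[Theorem 3.5]{C}, restated by means of
\cite[Lemmas 3.1 and 4.1]{C}.

\begin{Theorem}[Choi]
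If $G$ is a subgroup of a right-angled Artin group and $R$ is any field, then
$H_i(G;\cD_{RG}\otimes_R\cD_{RG})=0$ for all $i>0$.
\end{Theorem}

\begin{Corollary}\label{acyclic}
For every subgroup $G$ of $\Gamma$ and every $i>0$,
$$H_i(G;V\otimes V)=0\quad\text{and}\quad H_i(G;K\otimes K)=0 .$$
\end{Corollary}

\begin{proof}
By \ref{betti}, $V$ is a left vector space over $\cD_{\BF_2G}$. So the $G$--module
$V\otimes V$ is a direct sum of copies of $\cD_{\BF_2G}\otimes\cD_{\BF_2G}$. The
same reasoning applies to $K$.
\end{proof}

\section{Cup squares}

In this section $Y$ is a finite simplicial complex. If $M$ is a local coefficient
system on $Y$ and $u\in H^j(Y;M)$, then $u^2$ denotes the cup product
$u\cup u\in H^{2j}(Y;M\otimes M)$.

\subsection{Characteristic $2$}
Choi proves in \cite[Proposition 4.4]{C} that $H^j(Y;M)=0$ if $M\otimes M$ has no
cohomology in degrees $\le2j$. In degree $2j$ his argument uses only the vanishing
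of $u^2$. Since we need this sharper form, we give the argument.

\begin{Lemma}\label{mod2}
Let $M$ be a local system of $\BF_2$--vector spaces with $H^i(Y;M\otimes M)=0$ for
all $i<2j$. If $u\in H^j(Y;M)$ and $u^2=0$, then $u=0$.
\end{Lemma}

\begin{proof}
We omit $Y$ from the notation and use induction on $j$. The case $j=0$ is clear, so
suppose $j\ge1$. For $i<j$ every class in $H^i(M)$ has square zero. Hence $H^i(M)=0$
for $i<j$, by inductive hypothesis.

Let $\tau$ interchange the factors of $M\otimes M$. Set $E=\Ker(1+\tau)$ and
$I=\im(1+\tau)\subset E$. The map $m\mapsto m\otimes m$ is additive modulo $I$, and
by choosing a basis we see that it induces an isomorphism $M\cong E/I$. So there are
exact sequences of local systems
$$0\to E\to M\otimes M\to I\to0\qquad\text{and}\qquad 0\to I\to E\to M\to0 .$$
The first gives $H^0(E)=0$. Suppose $i<j$ and $H^i(E)=0$. Since $H^{i-1}(M)=0$, the
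second gives $H^i(I)=0$. Since $H^{i+1}(M\otimes M)=0$, the first then gives
$H^{i+1}(E)=0$. Thus $H^j(E)=0$, and it suffices to lift $u$ to $H^j(E)$.

Order the vertices of $Y$ and let $a$ be a cocycle representing $u$. Steenrod's
products \cite{St} give cochains $c_i=a\cup_ia\in C^{2j-i}(M\otimes M)$, for
$0\le i\le j$, such that
$$c_0=a\cup a,\qquad \delta c_{i+1}=(1+\tau)c_i,\qquad
c_j(\sigma)=a(\sigma)\otimes a(\sigma).$$
We construct cocycles $e_0,\dots,e_j$ such that $e_i-c_i$ takes values in $I$. Put
$e_0=c_0$. Suppose $i<j$ and $e_i$ has been constructed. Then $e_i=\delta w_i$ for
some cochain $w_i$. For $i=0$ this is because $u^2=0$, and for $i>0$ it is because
$H^{2j-i}(M\otimes M)=0$. Put $e_{i+1}=c_{i+1}+(1+\tau)w_i$. Then
$$\delta e_{i+1}=(1+\tau)(c_i+e_i)=0,$$
since $1+\tau$ vanishes on $I$. The last cocycle $e_j$ takes values in $E$ and
projects to $a$.
\end{proof}

\subsection{Characteristic $0$}
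Now suppose that $Y$ is equipped with a principal $\Gamma$--covering.

\begin{Lemma}\label{char0}
Suppose $H^i(Y;V\otimes V)=0$ for all $i<2j$.
\begin{enumerate}
\item[\rm(1)] If $u\in H^j(Y;K)$ and $u^2=0$, then $u=0$.
\item[\rm(2)] If, in addition, $H^{2j}(Y;V\otimes V)=0$, then $H^j(Y;K)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $Y$ is finite, its cohomology commutes with inverting $2$:
$$H^*(Y;K)=H^*(Y;\cO)[\tfrac12],\qquad
H^*(Y;K\otimes K)=H^*(Y;\cO\otimes\cO)[\tfrac12].$$
Suppose $u\in H^j(Y;K)$ is nonzero. The $\cO$--module $H^j(Y;\cO)$ is finitely
generated. By \ref{rings}, it is the sum of a free module and a module killed by a
power of $2$. So, after multiplying $u$ by $2^a$ for a suitable $a\in\BZ$, we may
assume that $u$ is the image of a class $x\in H^j(Y;\cO)$ which is not divisible by
$2$. The coefficient sequence $0\to\cO\xrightarrow{2}\cO\to V\to0$ shows that the
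reduction $\bar x\in H^j(Y;V)$ is nonzero. By Lemma~\ref{mod2}, $\bar x^2\ne0$ in
$H^{2j}(Y;V\otimes V)$. This proves (2).

The abelian group $\cO\otimes\cO$ is torsion-free, and its reduction modulo $2$ is
$V\otimes V$. So there is an exact sequence
$$H^{2j-1}(Y;V\otimes V)\to H^{2j}(Y;\cO\otimes\cO)\xrightarrow{\,2\,}
H^{2j}(Y;\cO\otimes\cO)\to H^{2j}(Y;V\otimes V).$$
The class $x^2$ is nonzero, since it maps to $\bar x^2$. The first term vanishes by
hypothesis, so no power of $2$ kills $x^2$. Hence $u^2\neq0$, which proves (1).
\end{proof}

\section{Aspherical complexes}

\subsection{Duality}\label{duality}
Let $R$ be $\BF_2$ or $\BQ$, and let $(X,Z)$ be a pair of finite simplicial
complexes. Suppose $X-Z$ is a homology $n$--manifold over $R$; that is, the link
condition holds for the simplices not in $Z$. Suppose also that $X-Z$ is oriented if
$R=\BQ$. For any local system $M$ of $R$--vector spaces on $X$, we have Lefschetz
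duality:
$$H^i(X-Z;M)\cong H_{n-i}(X,Z;M).$$
It takes the restriction of a class $y\in H^i(X;M)$ to the cap product of $y$ with
the fundamental class in $H_n(X,Z;R)$. (See \cite[Section 70]{M}. The proof applies
to local coefficients because the dual blocks are contractible.)

The space $X-Z$ deformation retracts onto a finite complex, so Section 2 applies to
it. By universal coefficients, a homology manifold over $\BF_2$ is also one over
$\BQ$.

\subsection{Restriction to the nonsingular part}\label{setting}
We make the following assumptions.
\begin{itemize}
\item $X$ is a finite, connected, aspherical $n$--complex, and $\pi_1(X)$ is a
subgroup of $\Gamma$.
\item $Z$ is a subcomplex, and $X-Z$ is a homology $n$--manifold over $\BF_2$.
\item Some class $[X]\in H_n(X;\BQ)$ maps to a fundamental class of $X-Z$ in
$H_n(X,Z;\BQ)$.
\end{itemize}
Set $h=0$ if each component of $Z$ is aspherical and $\pi_1$--injective in $X$.
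Otherwise, set $h=\dim Z$.

\begin{Theorem}\label{restriction}
With these assumptions:
\begin{enumerate}
\item[\rm(1)] $H^j(X-Z;K)=0$ for $2j\le n-h-2$;
\item[\rm(2)] the restriction $H^j(X;K)\to H^j(X-Z;K)$ is zero for $2j\le n-h-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Corollary~\ref{acyclic}, $H_m(X;V\otimes V)=0$ for $m>0$. Also
$H_m(Z;V\otimes V)=0$ for $m>h$, either by the same corollary or for reasons of
dimension. Hence $H_m(X,Z;V\otimes V)=0$ for $m\ge h+2$. By duality over $\BF_2$,
$$H^i(X-Z;V\otimes V)=0\quad\text{for } i\le n-h-2 .$$
Statement (1) now follows from Lemma~\ref{char0}(2).

Suppose $2j\le n-h-1$ and $u\in H^j(X;K)$. The class $u^2\cap[X]$ lies in
$H_{n-2j}(X;K\otimes K)$. Since $n-2j>0$, this group vanishes by
Corollary~\ref{acyclic}. By duality over $\BQ$, the restriction of $u^2$ to $X-Z$ is
zero. By Lemma~\ref{char0}(1), so is the restriction of $u$.
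\end{proof}

\subsection{Rational homology manifolds}

\begin{Theorem}\label{carried}
In addition to the assumptions in \ref{setting}, suppose that $X$ is an oriented
homology $n$--manifold over $\BQ$. Then for $2i>n+h$:
\begin{enumerate}
\item[\rm(1)] the map $H_i(X;K)\to H_i(X,Z;K)$ is zero;
\item[\rm(2)] the map $H_i(Z;K)\to H_i(X;K)$ is an isomorphism.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[\rm(3)] $H_i(X,Z;K)=0$ for $2i\ge n+h+2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Statements (1) and (3) are the duals over $\BQ$ of parts (2) and (1) of
Theorem~\ref{restriction}, with $j=n-i$. Statement (2) follows from them by the
exact sequence of the pair.
\end{proof}

\begin{Corollary}\label{general}
Let $X$ be a finite aspherical complex which is a homology $n$--manifold over $\BQ$.
Suppose $\pi_1(X)$ virtually embeds in a right-angled Artin group. Let $Z$ be a
subcomplex whose components $Z_\alpha$ are aspherical and $\pi_1$--injective, such
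that $X-Z$ is a homology manifold over $\BF_2$. Then
$$b_i^{(2)}(\pi_1X)=b_{n-i}^{(2)}(\pi_1X)=\sum_\alpha b_i^{(2)}(\pi_1Z_\alpha)
\quad\text{for all } i>\frac n2 .$$
In particular, Singer's Conjecture holds for $X$ if $\dim Z\le\frac n2$.
\end{Corollary}

\begin{proof}
All three quantities are multiplicative in finite coverings of $X$. So we may assume
that $X$ is oriented and that $\Gamma=\pi_1(X)$ embeds in a right-angled Artin
group. Now apply Theorem~\ref{carried}(2) with $h=0$, together with \ref{betti}, the
induction formula \cite[3.3.4]{DO} and Poincar\'e duality.
\end{proof}

\section{The $\ell^2$--homology of $\Sigma_S$}

In this section $S$ is a flag $\BQ$--$GHS^{n-1}$ with $n\ge2$. (For $n=1$ all the
statements in the Introduction about $S$ are immediate.)

\subsection{Notation}\label{notation}
Let $\square$ be the product of copies of $[-1,1]$, with one coordinate $x_v$ for
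each vertex $v$ of $S$. For a subcomplex $A$ of $S$, let $P(A)$ be the union of the
faces of $\square$ whose nonconstant coordinates span a (possibly empty) simplex of
$A$. Set $P=P(S)$.

By \cite[6.4]{DO}, $P=\Sigma_S/\Gamma$, where $\Gamma$ is the commutator subgroup of
$W_S$. So $P$ is aspherical. The group $\Gamma$ embeds in a right-angled Artin group
\cite[Proposition 5]{LOS}. Each vertex of $P$ has link $S$, so $P$ is a homology
$n$--manifold over $\BQ$. It is oriented by the sum of its chambers, taken with
alternating signs.

Suppose $A$ is full. Then each component of $P(A)$ is a copy of the analogous
complex for $W_A$, and it is aspherical and $\pi_1$--injective in $P$
\cite[6.1]{DO}. Write
$$\mathsf H_i(A)=H_i(P(A);K),\qquad \mathsf H_i(A,B)=H_i(P(A),P(B);K).$$
By \ref{betti}, the dimensions of these spaces, divided by $[W_S:\Gamma]$, are the
numbers $\beta_i(A)$ and $\beta_i(A,B)$ of \cite[7.1]{DO}. For a vertex $v$ of $A$,
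let $A_v$ be its link in $A$, and let $A-v$ be the full subcomplex of $A$ on the
other vertices.

\subsection{Removing a nonsingular vertex}
The next lemma follows the pattern of \cite[Lemma 9.2.3]{DO}. Theorem~\ref{carried}
supplies what is assumed there.

\begin{Lemma}\label{remove}
Let $A$ be a full subcomplex of $S$, and let $v\in A$ be a nonsingular vertex of
$S$. Then $\mathsf H_i(A-v)\to\mathsf H_i(A)$ is an isomorphism for all
$i>\frac n2$.
\end{Lemma}

\begin{proof}
Set $Y(A)=P(A)\cap\{x_v=0\}$. The complex $P(A)$ is obtained from $P(A-v)$ by
attaching $Y(A)\times[-1,1]$ along $Y(A)\times\{\pm1\}$. So there is an isomorphism
$$\mathsf H_i(A,A-v)\cong H_{i-1}(Y(A);K),$$
which is natural in $A$.

Each component of $Y(S)$ is parallel to a component of $P(S_v)$. So it is an
aspherical, $\pi_1$--injective, oriented homology $(n-1)$--manifold over $\BQ$.
Since $v$ is nonsingular, it is also a homology manifold over $\BF_2$. Likewise, the
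components of $Y(A)$ are parallel to components of $P(A_v)$, so they are aspherical
and $\pi_1$--injective. Theorem~\ref{carried}(3), in dimension $n-1$ and with $h=0$,
gives $H_i(Y(S),Y(A);K)=0$ for $2i\ge n+1$. Hence
\begin{equation}\tag{$*$}
\mathsf H_i(A,A-v)\to\mathsf H_i(S,S-v)\quad\text{is injective for } i>\frac n2 .
\end{equation}

The complement of $P(S-v)$ in $P$ is $Y(S)\times(-1,1)$, which is a homology
manifold over $\BF_2$. So Theorem~\ref{carried} applies to the pair $(P,P(S-v))$,
with $h=0$. Let $i>\frac n2$. By part (3), $\mathsf H_{i+1}(S,S-v)=0$. So
$\mathsf H_{i+1}(A,A-v)=0$, by $(*)$. The map
$\mathsf H_i(A)\to\mathsf H_i(S,S-v)$ factors through $\mathsf H_i(S)$, so it is
zero by part (1). So $\mathsf H_i(A)\to\mathsf H_i(A,A-v)$ is zero, again by $(*)$.
The exact sequence of the pair $(A,A-v)$ completes the proof.
\end{proof}

\begin{Theorem}\label{main}
Let $T$ be the full subcomplex spanned by the singular vertices of $S$. For every
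full subcomplex $A$ of $S$ and every $i>\frac n2$, we have
$\beta_i(A)=\beta_i(A\cap T)$. In particular,
$$\beta_i(S)=\beta_{n-i}(S)=\beta_i(T)\quad\text{for all } i>\frac n2 .$$
\end{Theorem}

\begin{proof}
Remove the nonsingular vertices from $A$ one at a time, using Lemma~\ref{remove}.
For the last assertion, take $A=S$ and use Poincar\'e duality \cite[7.4.1]{DO}.
\end{proof}

\section{Some consequences}

Except in \ref{nerves}, $S$ is a flag $\BQ$--$GHS^{n-1}$ and $T$ is as in
Theorem~\ref{main}.

\subsection{Manifolds}

\begin{Theorem}\label{manifold}
Suppose $S$ is a homology manifold over $\BF_2$, for example, a topological
manifold. Then $\mathbf I(n)$ and $\mathbf V(n)$ hold for $S$.
\end{Theorem}

\begin{proof}
In this case $T=\emptyset$, and $W_\emptyset$ is trivial. By Theorem~\ref{main},
$\beta_i(A)=0$ for every full subcomplex $A$ and every $i>\frac n2$. This gives
$\mathbf I(n)$, and it gives $\mathbf V(n)$ for $n$ odd.

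The complex $P$ is a homology manifold over $\BF_2$ away from its vertices, all of
which lie in $P(A)$. So for $n$ even, Theorem~\ref{carried}(3) with $Z=P(A)$ gives
$\beta_i(S,A)=0$ for $i>\frac n2$.
\end{proof}

\subsection{Small singular sets}
Let $\Sing(S)$ be the set of nonempty simplices whose links are not generalized
homology spheres over $\BF_2$. It is a subcomplex with the same vertices as $T$. A
$\BQ$--$GHS$ of dimension $\le2$ is a sphere, so the simplices of $\Sing(S)$ have
dimension at most $n-5$.

\begin{Theorem}
Let $s=\dim\Sing(S)$, with $s=-1$ if $\Sing(S)$ is empty. Then $\beta_i(S)=0$
whenever $|2i-n|>s+1$. Furthermore, $\mathbf I(n)$ holds for $S$ in each of the
following cases:
\begin{enumerate}
\item[\rm(1)] $n$ is even and $s\le0$;
\item[\rm(2)] $\dim T\le\frac n2-1$;
\item[\rm(3)] $n\le8$ and $\Sing(S)$ is a full subcomplex.
\end{enumerate}
\end{Theorem}

\begin{proof}
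Take $Z=P(\Sing(S))$. It has dimension $s+1<n$, so $h\le s+1$. If $2i>n+s+1$, then
$i>\dim Z$, and Theorem~\ref{carried}(2) gives $\beta_i(S)=0$. Poincar\'e duality
yields the first assertion, and (1) is a special case.

Since $\dim\Sigma_T=\dim T+1$, (2) follows from Theorem~\ref{main}. In case (3), $T$
is either empty or of dimension at most $n-5\le\frac n2-1$, so (2) applies.
\end{proof}

\begin{Example}
Let $A$ be the join of $k+1$ sets of three points. By the K\"unneth Formula
\cite[7.3]{DO}, $\beta_{k+1}(A)=2^{-(k+1)}$, while $\beta_{k+1}$ vanishes for every
proper full subcomplex of $A$. Hence, if $A$ is a full subcomplex of a flag
$\BQ$--$GHS^{2k}$, then every vertex of $A$ is singular.
\end{Example}

\subsection{Barycentric subdivisions}

\begin{Theorem}\label{bary}
Suppose $S$ is the barycentric subdivision of a regular $CW$ complex. Then
$\beta_i(A)=0$ for every full subcomplex $A$ and every $i>\frac n2$. In particular,
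$\mathbf I(n)$ holds for $S$.
\end{Theorem}

\begin{proof}
The link of the barycenter of an $(n-1)$--cell is a triangulation of the boundary of
that cell. So such a vertex is nonsingular. By Lemma~\ref{remove}, we may assume that
$A$ contains no such vertex.

Now build $A$ from the empty complex by adding barycenters in order of increasing
dimension. Suppose that adding the barycenter $v$ of an $e$--cell, $e\le n-2$,
produces the complex $B$. Then $B_v$ is a full subcomplex of a flag triangulation of
the $(e-1)$--sphere. Hence $\beta_m(B_v)=0$ for $m>\frac e2$. This follows from
Theorem~\ref{main} if $e\ge2$ and is immediate if $e\le1$. By excision and the
formula for a cone \cite[7.3]{DO},
$$\beta_i(B,B-v)=\tfrac12\beta_{i-1}(B_v).$$
If $i>\frac n2$, then $i-1>\frac e2$, so this number is zero. Thus $\beta_i$ remains
zero at every step.
\end{proof}

\subsection{Nerves which are not spheres}\label{nerves}
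Here $W$ is any finitely generated Coxeter group, not necessarily right-angled.

\begin{Theorem}\label{formula}
Suppose the nerve $L$ of $W$ is a homology $(n-1)$--manifold over $\BF_2$ which is
orientable over $\BQ$, where $n\ge2$. Then
$$b^{(2)}_i(W)=\widetilde b_{i-1}(L;\BQ)\ \text{ for } i<\frac n2,\qquad
b_i^{(2)}(W)=0\ \text{ for } i>\frac{n+1}2 .$$
If $n=2k+1$, then $b^{(2)}_{k+1}(W)=\frac12\,b_k(L;\BQ)$.
\end{Theorem}

\begin{proof}
By \cite{HW}, some subgroup $\Gamma$ of finite index in $W$ embeds in a right-angled
Artin group. We may assume that its elements have even length. Let $X$ be the
quotient of the Davis complex by $\Gamma$, cellulated by Coxeter cells, and let $Z$
be its vertex set. There are $[W:\Gamma]$ vertices, each with link $L$. The sum of
the chambers, taken with alternating signs, is a class $[X]$ as in \ref{setting}. So
Theorem~\ref{restriction} applies, with $h=0$.

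Let $N$ be the complement of small open cone neighborhoods of the vertices. Then
$\partial N$ consists of $[W:\Gamma]$ copies of $L$, on which the local system $K$
is constant. In what follows all coefficients are in $K$, and all dimensions and
ranks are divided by $[W:\Gamma]$. Set
$$a_i=\dim H^i(N,\partial N),\qquad
r_i=\operatorname{rank}\bigl(H^i(N,\partial N)\to H^i(N)\bigr).$$
Since $W$ is infinite, $b_0^{(2)}(W)=0$. The sequence of the pair $(X,Z)$ then gives
$a_1=b_1^{(2)}(W)+1$, and $a_i=b_i^{(2)}(W)$ for $i\ge2$.

By duality and \ref{betti}, $\dim H^i(N)=a_{n-i}$. Also by duality, $r_{n-i}$ is the
rank of $H_i(N)\to H_i(N,\partial N)$. The ranks in a finite exact sequence are
determined by the dimensions of its terms, and these are the same in homology and in
cohomology. Hence $r_{n-i}=r_i$.

The map $H^i(N,\partial N)\to H^i(N)$ factors through $H^i(X)$. So
Theorem~\ref{restriction}(2) gives $r_i=0$ for $i<\frac n2$, and therefore for all
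$i\ne\frac n2$. Theorem~\ref{restriction}(1) gives $a_i=0$ for $i\ge\frac n2+1$,
which is the second formula. Finally, the sequence of the pair $(N,\partial N)$ gives
$$b_{i-1}(L;\BQ)=(a_{n-i+1}-r_{i-1})+(a_i-r_i).$$
For $1\le i<\frac n2$ the right side is $a_i$. For $n=2k+1$ and $i=k+1$ it is
$2a_{k+1}$.
\end{proof}

Orientability is needed. If $L$ is a flag triangulation of $\RP^2$, then
$b_1(L;\BQ)=0$, while $\beta_2(L)=\frac12$ \cite{AOS3}.

\begin{Example}\label{spun}
Theorem~\ref{manifold} has no mod $2$ analog. Let $M$ be $\RP^3$ with an open ball
removed, and let $S$ be a flag triangulation of $\partial(M\times D^2)$. This is a
closed orientable $4$--manifold with fundamental group $\BZ/2$ and Euler
characteristic $2$. So it is a rational homology sphere with $b_2(S;\BF_2)=2$. With
$N$ as in the last proof, the sequence
$$H^2(N;V)\to H^2(\partial N;V)\to H^3(N,\partial N;V)$$
is exact. Its middle term has normalized dimension $2$. By duality, the normalized
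dimension of each outer term is the third mod $2$ $\ell^2$--Betti number of $W_S$,
which is therefore at least $1$. On the other hand, $\beta_i(S)=0$ for all $i$, by
Theorem~\ref{manifold}.
\end{Example}

\subsection{The remaining case}\label{remains}
By Theorem~\ref{main}, $\mathbf I(n)$ holds for $S$ if and only if $\beta_i(T)=0$
for all $i>\frac n2$. We have no general method for computing these numbers. For
$n=5$ the singular set of $P$ is a graph. When two singular vertices of $S$ are
adjacent, this graph is not $\pi_1$--injective. Then $h=1$, and
Theorem~\ref{restriction} misses the relevant degree. Some caution is in order here:
Avramidi \cite{A} has constructed closed manifolds with rationally acyclic universal
cover and nonzero $\ell^2$--Betti numbers outside the middle dimension.

\end{document}
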